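\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propA}{Proposition}
\renewcommand{\thepropA}{A\arabic{propA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C}
\newcommand{\FF}{\mathsf F}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\SLE}{\mathrm{SLE}}

\begin{document}
\title{Extremal distance and conformal radius of a CLE$_\kappa$ loop\\ for all $\kappa\in(8/3,8)$}
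\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be the outermost loop around the origin of a CLE$_\kappa$ in the unit disk. Aru, Lupu and Sep\'ulveda found, for $\kappa=4$, the joint law of the conformal radius of $\ell$ and of its extremal distance to the unit circle. Ang, Remy and Sun extended this to all simple CLEs. We treat the non-simple phase, and obtain one statement for the whole range $\kappa\in(8/3,8)$: the two quantities are distributed as a last passage time and an exit time of an explicit diffusion. We also find the joint law of every non-crossing family of extremal distances between disjoint nested loops, and we remove the arithmetic condition from the corresponding theorem on two-valued sets of the Gaussian free field.
\end{abstract}

\maketitle

\section{Introduction}

For $\kappa\in(8/3,8)$, the conformal loop ensemble CLE$_\kappa$ is a conformally invariant random family of non-crossing loops in a simply connected domain \cite{She09,SW12}. It has two phases. For $\kappa\le4$ the loops are simple and avoid each other and the boundary. For $\kappa\in(4,8)$, the range associated with critical percolation and FK models, a loop touches itself and may touch other loops and the boundary.

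Say that a loop \emph{surrounds} the origin if it has non-zero winding number around it, and let $\ell$ be the outermost such loop of a CLE$_\kappa$ in the unit disk $\D$. We study the conformal radius $\CR(0,\D\setminus\ell)$ of the component of $\D\setminus\ell$ containing $0$, jointly with the extremal distance $\ED(\ell,\partial\D)$.

The law of the conformal radius was computed for all $\kappa$ by Schramm, Sheffield and Wilson \cite{SSW09}. Aru, Lupu and Sep\'ulveda \cite{ALS22} obtained the joint law for $\kappa=4$ from the coupling with the Gaussian free field (GFF). Ang, Remy and Sun \cite[Theorems 1.7 and 1.8]{ARS22} then used Liouville quantum gravity to obtain it for $\kappa\in(8/3,4]$, and also for the $j$-th loop around the origin. For $\kappa\in(4,8)$, Ang, Sun, Yu and Zhuang \cite{ASYZ24} computed the law of the conformal radius on the event that $\ell$ touches $\partial\D$. Related annulus formulas are proved for $\kappa=6$ in \cite{SXZ24}, and are derived from a formal spectral resolution in \cite{JSW26}. To our knowledge, the joint law has remained open for $\kappa\in(4,8)$.

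The answer is expressed through a one-dimensional diffusion. Set
\begin{equation}\label{e.const}
w:=\frac{2\pi}{\sqrt\kappa},\qquad g:=\frac{\pi\sqrt\kappa}{2},\qquad q:=\Big|\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2\Big| .
\end{equation}
For $\kappa\in(8/3,8)$ we have $qw<\pi/2$, $qg<\pi$ and $g<2w$. Let $B$ be a standard Brownian motion, let $X$ solve $dX_t=dB_t-q\tan(qX_t)\,dt$ with $X_0=0$, and define
\begin{align*}
T&:=\inf\{t\ge0:|X_t|=w\},\\
\tau&:=\sup\{0\le t\le T:|X_t-X_T|=g\},\qquad\sup\emptyset:=0 .
\end{align*}

\begin{thm}\label{t.main}
For every $\kappa\in(8/3,8)$, the pair $\big(2\pi\ED(\ell,\partial\D),-\log\CR(0,\D\setminus\ell)\big)$ has the same law as $(\tau,T)$.
\end{thm}

For $\kappa=4$ we have $q=0$ and $w=g=\pi$, and this is the main theorem of \cite{ALS22}. For $\kappa<4$ it is a restatement of the result of \cite{ARS22}. The new case is $\kappa>4$. There $g>w$, so $X$ may exit without ever being at distance $g$ from its exit point. This event corresponds to $\ell$ touching $\partial\D$. Explicitly, for $\kappa\in(4,8)$, $\alpha,\beta\geq0$ and $\theta_\alpha:=\sqrt{(1-4/\kappa)^2-8\alpha/\kappa}$,
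\[
\E\big[e^{-\alpha\tau-\beta(T-\tau)};\tau>0\big]
=-\cos\Big(\frac{4\pi}\kappa\Big)\,
\frac{\sin\big((2-\kappa/4)\pi\theta_\alpha\big)}{\theta_\alpha\cos(\pi\theta_\alpha)}\,
\frac{\theta_\beta}{\sin(\kappa\pi\theta_\beta/4)} .
\]

As in \cite{ALS22}, the theorem gives information on the Euclidean shape of the loop.

\begin{cor}\label{c.exp}
Let $r_-$ and $r_+$ be the minimum and the maximum of $|z|$ on $\ell$. For every $\kappa\in(8/3,8)$, as $R\to\infty$ and up to constant factors,
\[
\P(r_+^{-1}>R)\asymp\P(r_-^{-1}>R)\asymp R^{-(1-\frac2\kappa-\frac{3\kappa}{32})},
\qquad
\P(r_+/r_->R)\asymp R^{-(1-\frac\kappa8)} .
\]
\end{cor}

Our second theorem concerns the successive loops $\ell_1=\ell,\ell_2,\dots$ that surround the origin in the nested CLE$_\kappa$. Fix $n\ge1$, let $\ell_0:=\partial\D$, and let the index $n+1$ stand for the origin. For $0\le i<j\le n$ and $0\le i\le n$ respectively, put
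\[
m_{ij}:=2\pi\ED(\ell_i,\ell_j),\qquad m_{i,n+1}:=\log\CR(0,\D\setminus\ell_i).
\]
For $0\le i<j<k\le n+1$, put $\xi_{ijk}:=m_{ik}-m_{ij}-m_{jk}$.

\begin{thm}\label{t.nested}
Let $\kappa\in(8/3,8)$ and condition on $\ell_0,\dots,\ell_n$ being disjoint, which is automatic if $\kappa\le4$. Fix a triangulation of a convex polygon with vertices $0,1,\dots,n+1$ in cyclic order. Then the $2n$ variables
\[
m_{01},\ m_{12},\ \dots,\ m_{n-1,n}\qquad\text{and}\qquad \xi_{ijk},\ \ \{i,j,k\}\text{ a triangle of the triangulation},
\]
are independent. The first $n$ are distributed as $\tau$, and the other $n$ as $T-\tau$, both conditioned on $\tau>0$.
\end{thm}

Since $m_{0,n+1}=0$, these variables determine $m_{ij}$ for every edge of the triangulation. For $n=2$ the two triangulations give analogues of the two quadruples in \cite[Theorem 1.2]{ALS22}. We do not obtain the joint law along two crossing diagonals, such as $(m_{02},m_{13})$ for $n=2$. The analogous pair is also left open in \cite{ALS22}.

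\bigskip

We now describe the proof. In the whole-plane CLE, a pair of nested loops can be sampled starting from either of the two. Suppose that a pair of Jordan curves has this property and that each curve is an SLE loop. We show that the logarithmic conformal radius of one curve inside the other then differs from their extremal distance by an independent variable with a universal law. This step follows the method of \cite{ARS22} and relies on their formula for the boundary lengths of a GFF on an annulus. We isolate a version that needs reversibility only.

For $\kappa>4$ it cannot be applied to $\ell$ directly. The extremal distance sees the outer boundary of $\ell$, while the conformal radius sees an inner boundary. Moreover, a loop can disconnect $0$ from $\infty$ without surrounding $0$. We apply the first step to the facing boundaries of \emph{all} pairs of disconnecting loops, using the duality theorem of Ang, Cai, Sun and Wu \cite{ACSW24a}. We then compute the electrical thickness of such a pair in two ways. The universal term appears on both sides and cancels. What remains is the electrical thickness of one non-simple loop, whose law is known from \cite{ACSW24a}.

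The theorem for $\kappa=4$ was extended in \cite[Theorem 5.1]{ALS22} to the two-valued sets $\A_{-a,b}$ of the GFF for which $a+b$ is a multiple of the height gap. In Theorem \ref{t.tvs} we remove this condition, by a separate and short argument.

\bigskip

Section \ref{s.prelim} states the results that we use. Section \ref{s.rev} deals with reversible pairs of Jordan curves. Section \ref{s.joint} contains the proofs of the theorems and of the corollary. The law of $(\tau,T)$ is computed in Appendix A.

\section{Preliminaries}\label{s.prelim}

Throughout, $C$ denotes a constant in $(0,\infty)$ that may change from line to line. We use probabilistic language for $\sigma$-finite measures. With the constants \eqref{e.const}, and for $\beta\ge0$, write
\begin{equation}\label{e.Theta}
y_\beta:=\sqrt{2\beta-q^2},\qquad
\Theta_\kappa(\beta):=\frac{\sin(qg)}{qg}\,\frac{gy_\beta}{\sinh(gy_\beta)} .
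\end{equation}
All our formulas are even in $y_\beta$ and are extended by continuity at removable singularities. The function $\Theta_\kappa$ is defined and positive for all $\kappa\in(0,8)$.

\subsection{Annular domains and extremal distance}

Let $\iota(z):=1/z$. A continuum $K\subset\C\setminus\{0\}$ is \emph{enclosing} if $0$ and $\infty$ lie in different components of $\widehat\C\setminus K$. We call these components $U(K)$ and $V(K)$. Let $f_K:\D\to U(K)$ be the conformal map with $f_K(0)=0$ and $f_K'(0)>0$, and set
\[
\CR(K):=f_K'(0),\qquad f^\infty_K:=\iota\circ f_{\iota K},\qquad
\vartheta(K):=-\log\CR(K)-\log\CR(\iota K).
\]
Thus $f_K^\infty$ maps $\D$ onto $V(K)$. The scale invariant quantity $\vartheta(K)$ is the \emph{electrical thickness} of $K$.

If $K'\subset\overline{U(K)}$ is also enclosing, put $m(K,K'):=2\pi\ED(K,K')$. This is $0$ if $K$ and $K'$ intersect. Otherwise it is the number $s>0$ such that $U(K)\cap V(K')$ is conformally equivalent to $\{e^{-s}<|z|<1\}$.

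\subsection{CLE and the SLE loop measure}

Let $\Gamma_\D$ be a nested CLE$_\kappa$ in $\D$, and let $\Gamma$ be a whole-plane CLE$_\kappa$. We use the following standard facts \cite{She09,SW12,MS17,KW16,GMQ21}. The ensemble $\Gamma_\D$ is conformally invariant and locally finite. The complementary components of a loop are Jordan domains, and every other loop lies in the closure of exactly one of them. Given $\ell_1,\dots,\ell_j$, the remaining loops in $\overline{U(\ell_j)}$ form a nested CLE$_\kappa$ in $U(\ell_j)$. The law of $\Gamma$ is M\"obius invariant (\cite{KW16} for $\kappa\le4$, \cite{GMQ21} for $\kappa>4$).

Let $\nu$ be the intensity measure of the loops of $\Gamma$. For $\eta\in\Gamma$, let $\Gamma_\eta$ be the set of other loops in $\overline{U(\eta)}$. The Markov property of $\Gamma$ says that
\begin{equation}\label{e.markov}
\E\sum_{\eta\in\Gamma}\Phi(\eta,\Gamma_\eta)=\int\nu(d\eta)\,\E\big[\Phi(\eta,f_\eta(\Gamma_\D))\big]
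\end{equation}
for every measurable $\Phi\ge0$ that vanishes unless $\eta$ surrounds the origin.

\begin{thm}[\cite{SSW09} and {\cite[Theorem 1.2]{ASYZ24}}]\label{t.CR}
For $\kappa\in(8/3,8)$ and $\beta\ge0$, we have $\E[\CR(\ell)^\beta]=\cos(qw)/\cosh(wy_\beta)$. If $\kappa\in(4,8)$, then
\[
\E\big[\CR(\ell)^\beta;\ \ell\cap\partial\D\ne\emptyset\big]=2\cos(qw)\,\frac{\sinh((g-w)y_\beta)}{\sinh(gy_\beta)} .
\]
\end{thm}

For $\kappa\in(0,8)$, let $\SLE^{\rm loop}_\kappa$ be Zhan's M\"obius invariant loop measure \cite{Zha21}. Let $\mu_\kappa$ be its restriction to the loops that surround the origin.

\begin{thm}[{\cite[Theorems 1.1--1.3]{ACSW24a}}]\label{t.loop}
\leavevmode
\begin{enumerate}
\item For $\kappa\in(8/3,8)$, we have $\nu=C\,\SLE_\kappa^{\rm loop}$.
\item For $\kappa\in(4,8)$, the boundary of the unbounded complementary component of a sample of $\SLE_\kappa^{\rm loop}$ has law $C\,\SLE^{\rm loop}_{16/\kappa}$.
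\item For $\kappa\in(0,8)$ there is $C_\kappa\in(0,\infty)$ such that, for all $t\in\R$ and $\beta\ge0$,
\[
\mu_\kappa\big[e^{-\beta\vartheta};\ \log\CR\in[t,t+1]\big]=C_\kappa\Theta_\kappa(\beta).
\]
\end{enumerate}
\end{thm}

In \cite{ACSW24a}, (3) is stated for the shape of the loop. Under $\mu_\kappa$, the shape is independent of the logarithmic scale, which has Lebesgue law. This gives the form above.

For $\kappa>4$, a loop can be enclosing without surrounding the origin. Statement (2) does not distinguish the two cases, so we work with all enclosing loops. Let $\nu_e$ be the restriction of $\nu$ to them.

\begin{lemma}\label{l.encl}
Formula \eqref{e.markov} holds whenever $\Phi$ vanishes unless $\eta$ is enclosing. Moreover, with $\gamma^2:=\min(\kappa,16/\kappa)$, the curves $\partial U(\eta)$ and $\partial V(\eta)$ have the same law $C\mu_{\gamma^2}$ under $\nu_e$.
\end{lemma}

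\begin{proof}
Enumerate the rational points of the plane. Partition the enclosing loops with winding number zero around $0$ according to the first rational point $z_0$ around which they have non-zero winding number. The M\"obius map $z\mapsto z/(z-z_0)$ sends such a loop $\eta$ to a loop that surrounds $0$, and it sends $U(\eta)$ to the corresponding component. So \eqref{e.markov} holds on each part, by the invariance of $\Gamma$ and $\Gamma_\D$.

For $\nu$-almost every $\eta$, the loop is enclosing exactly when its outer boundary surrounds $0$. Hence the claim on $\partial V(\eta)$ follows from Theorem \ref{t.loop} (1) and (2). The claim on $\partial U(\eta)$ follows by applying $\iota$.
\end{proof}

Let $\eta\neq\eta'$ be enclosing loops of the same ensemble. Then $\eta'$ lies in $\overline{U(\eta)}$ or in $\overline{V(\eta)}$, since the closure of any other component is a closed Jordan domain that avoids $0$ and $\infty$. In the first case, which is equivalent to $\eta\subset\overline{V(\eta')}$, we say that $\eta'$ comes \emph{after} $\eta$. This is a total order, and $\iota$ reverses it. By local finiteness, the enclosing loops of $\Gamma_\D$ form a sequence $\wp_1,\wp_2,\dots$ in this order, of which $(\ell_n)$ is a subsequence. We put $\wp_0:=\partial\D$.

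\subsection{Liouville fields and conformal welding}\label{ss.LF}

Fix $\gamma\in(0,2)$. In this subsection and in Section \ref{s.rev}, the constants are those of $\kappa=\gamma^2$, so that $g=\pi\gamma/2$ and $q=2/\gamma-\gamma/2$. We also put
\[
Q:=\frac2\gamma+\frac\gamma2,\qquad p:=\frac{2q}\gamma=\frac4{\gamma^2}-1,\qquad\mu:=\mu_{\gamma^2}.
\]
Let $\T:=\R/2\pi\mathbb Z$, $\HH:=(0,\infty)\times\T$ and $\CC_s:=(0,s)\times\T$. We use the complex coordinate $\zeta$, write $t=\operatorname{Re}\zeta$, and identify $\HH$ with $\D\setminus\{0\}$ through $e^{-\zeta}$.

Free fields are normalized by $(f,f)_\nabla=\frac1{2\pi}\int|\nabla f|^2$. The \emph{pullback} of a field $\phi$ by a conformal map $\psi$ is $\phi\circ\psi+Q\log|\psi'|$. The \emph{quantum length} of a boundary circle is the total mass of the chaos measure $e^{\gamma\phi/2}$ on it. It depends only on the field near that circle, and adding a constant $c$ to the field multiplies it by $e^{\gamma c/2}$. It is preserved by pullback under maps that are independent of the field and analytic across the circle \cite{DS11}.

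Let $h$, with law $\P_h$, be the free boundary GFF on $\HH$ with mean zero on $\partial\HH$. Its quantum length $\mathcal L$ satisfies $\E[\mathcal L^r]<\infty$ for all real $r<4/\gamma^2$, see \cite{RV14}. Define $\LF$ as the law of
\[
\phi=h-qt+c,\qquad (h,c)\sim\P_h\times e^{-qc}dc .
\]
This is the Liouville field with one insertion of weight $\gamma$. Its quantum length is $L=e^{\gamma c/2}\mathcal L$. A change of variables shows that
\begin{equation}\label{e.Lh}
(L,h)\text{ has law }\tfrac2\gamma\,l^{-p-1}dl\times\mathcal L^p\,\P_h .
\end{equation}
Accordingly, we write $\LF=\int_0^\infty\LF_l\,dl$, where $\LF_l$ is carried by $\{L=l\}$ and has mass $Cl^{-p-1}$.

Call $f$ \emph{admissible} if it is smooth up to the boundary, has compact support in the closed cylinder, and has zero normal derivative on the boundary. For such $f$, put $(\phi,f)_\nabla:=-\frac1{2\pi}(\phi,\Delta f)$. Then
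\begin{equation}\label{e.CM}
\LF[\Phi(\phi+f)]=\LF\big[\Phi(\phi)\,e^{(\phi,f)_\nabla-\frac12(f,f)_\nabla}\big].
\end{equation}
Indeed, let $f_0$ be the mean of $f$ on $\partial\HH$. Shifting $h$ by $f-f_0$ gives the Cameron--Martin factor. Shifting $c$ by $f_0$ gives $e^{qf_0}$, and $qf_0=(c-qt,f)_\nabla$.

Let $\QS_2$ be the law of the field of the two-pointed quantum sphere, in a fixed embedding with marked points $0$ and $\infty$. Given a field $\phi$ on $\C$ and an enclosing Jordan curve $\eta$, let $\phi^+$ and $\phi^-$ be the pullbacks of $\phi$ to $\HH$ by $f_\eta$ and $f^\infty_\eta$. Here each map is precomposed with an independent uniform rotation.

\begin{thm}[\cite{AHS23}, {\cite[Section 2.4]{ACSW24b}}]\label{t.weld}
Under $\QS_2\times\mu$, the pair $(\phi^-,\phi^+)$ has law $C\int_0^\infty l\;\LF_l\times\LF_l\,dl$. In particular, each of the two fields has law $CL^{-p}\LF$.
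\end{thm}

The cited result is phrased with quantum disks with one interior marked point. They are described by $\LF$, up to a constant, by \cite[Theorem 3.4]{ARS21}. We use nothing else about $\QS_2$.

\begin{thm}[{\cite[Theorem 1.5]{ARS22}}]\label{t.ratio}
Let $L_1,L_2$ be the quantum lengths of the two boundary circles for a free boundary GFF on $\CC_s$. For $x\in\R$ and $y=\gamma x/2$,
\[
\E\big[(L_2/L_1)^{ix}\big]=e^{-y^2s/2}\,\frac{gy}{\sinh(gy)} .
\]
\end{thm}

\section{Reversible pairs of loops}\label{s.rev}

We keep the notation of Subsection \ref{ss.LF}. For an enclosing Jordan curve $\eta\subset\D$, write $m:=m(\partial\D,\eta)$ and $S:=-\log\CR(\eta)$.

\begin{defn}\label{d.rev}
Let $P$ and $P'$ be finite, rotation invariant measures on enclosing Jordan curves in $\D$. The pair $(P,P')$ is \emph{reversible} if, for all measurable $G\ge0$,
\[
\iint G\big(\eta_1,f_{\eta_1}(\eta)\big)\,\mu(d\eta_1)P(d\eta)=\iint G\big(f^\infty_{\eta_2}(\eta),\eta_2\big)\,\mu(d\eta_2)P'(d\eta).
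\]
We then denote by $M$ this measure on pairs $(\eta_1,\eta_2)$.
\end{defn}

\begin{prop}\label{p.rev}
If $(P,P')$ is reversible, then $P[e^{-\beta S}]=\Theta_{\gamma^2}(\beta)\,P[e^{-\beta m}]$ for all $\beta\ge0$.
\end{prop}

We prove this by computing in two ways the law of the ratio of the quantum lengths of $\eta_1$ and $\eta_2$. We may assume that $P\neq0$.

Sample $(\phi,\eta_1,\eta_2)$ from $N:=\QS_2\times M$, together with the uniform rotations needed below. Let $\phi_1^\pm$ and $\phi_2^\pm$ be the fields associated with $\eta_1$ and $\eta_2$. Let $\eta\subset\HH$ be the preimage of $\eta_2$ under the map that defines $\phi_1^+$. Let $\eta'\subset\HH$ be the preimage of $\eta_1$ under the map that defines $\phi_2^-$. Theorem \ref{t.weld} and the two expressions of $M$ give:
\begin{enumerate}
\item[(A)] $(\phi_1^+,\eta)$ has law $CL^{-p}\LF\times P$;
\item[(B)] $(\phi_2^-,\phi_2^+,\eta')$ has law $C\big(\int_0^\infty l\;\LF_l\times\LF_l\,dl\big)\times P'$.
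\end{enumerate}
Note that $m=m(\eta_1,\eta_2)$. Let $\phi_A$ be the pullback of $\phi$ by a uniformly rotated conformal map from $\CC_m$ onto the annulus between the two curves, with $\{0\}\times\T$ corresponding to $\eta_1$. Up to this rotation, $(m,\phi_A)$ is a function of $(\phi_1^+,\eta)$, and also a function of $(\phi_2^-,\eta')$.

Let $L_1$ and $L_2$ be the quantum lengths of $\{0\}\times\T$ and $\{m\}\times\T$ for $\phi_A$, and put $Z:=\log(L_2/L_1)$. Then $L_1$ is the length of $\phi_1^+$, and $L_2$ is the common length of $\phi_2^-$ and $\phi_2^+$.

\subsection{The ratio of lengths and the conformal radius}

\begin{lemma}\label{l.Z}
Under $N$, the law of $(L_1,m,Z)$ is the product of $Cl^{-2p-1}dl$ and of the law of $\big(m,\frac\gamma2(B_S-qS)\big)$, where $(m,S)$ is sampled under $P$ and $B$ is an independent Brownian motion.
\end{lemma}

\begin{proof}
Let $Y$ be the average of $\phi_2^+$ on the circle $\{1\}\times\T$.

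We first use (A). Write $\phi_1^+=h-qt+c$. The field $\phi_2^+$ is the pullback of $\phi_1^+$ by a conformal map $\psi$ from $\HH$ onto the unbounded component of $\HH\setminus\eta$. Both $\operatorname{Re}(\psi(\zeta)-\zeta)$ and $\log|\psi'(\zeta)|$ are harmonic functions of $e^{-\zeta}\in\D$, with values $S$ and $0$ at the origin. Hence
\[
Y=c-q(S+1)+(h,\omega),
\]
where $\omega$ is the image under $\psi$ of the uniform probability measure on $\{1\}\times\T$. Seen in $\D$, the measure $\omega$ is the harmonic measure from $0$ of a domain with conformal radius $e^{-S-1}$.

Decompose $h$ into a zero boundary GFF $h_0$ and an independent harmonic function on $\D$. The latter determines $\mathcal L$. It vanishes at the origin, so its integral against $\omega$ is zero. Given $\psi$, the variable $(h_0,\omega)$ is a centered Gaussian with variance
\[
\iint G_\D\,d\omega\,d\omega=-\int\log|z|\,\omega(dz)=S+1,
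\]
where $G_\D$ is the Green function of the disk, with $G_\D(0,z)=-\log|z|$.

Let $W$ be distributed as $-\log\mathcal L$ under the probability measure proportional to $\mathcal L^p\,\P_h$. Let $D$ be the sum of $W$ and of an independent copy of $\frac\gamma2(B_1-q)$. By \eqref{e.Lh}, the law of $(L_1,m,\frac\gamma2Y-\log L_1)$ is the product of $Cl^{-2p-1}dl$ and of the law of
\[
\big(m,\ D+\tfrac\gamma2(B_S-qS)\big),
\]
where $D$, $B$ and $(m,S)$ are independent.

We now use (B). The same computation, with $\psi$ the identity, shows that $\frac\gamma2Y-\log l$ has the law of $D$ when $\phi_2^+$ is sampled from the normalized measure $\LF_l$. So $\frac\gamma2Y-\log L_2$ has the law of $D$ and is independent of $(L_1,m,Z)$.

Finally, $\frac\gamma2Y-\log L_1=Z+(\frac\gamma2Y-\log L_2)$. For $\rho$ bounded and $k$ bounded with compact support in $(0,\infty)$, the two descriptions give
\[
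N\big[k(L_1)\rho(m)e^{ixZ}\big]\,\E[e^{ixD}]
=C\int k(l)\,l^{-2p-1}dl\;P\Big[\rho(m)\,\E\big[e^{ix\frac\gamma2(B_S-qS)}\,\big|\,S\big]\Big]\,\E[e^{ixD}].
\]
Since $p<4/\gamma^2$, the variable $D$ has exponential moments of both signs. Its characteristic function is therefore analytic near $\R$ and has isolated zeros. We can cancel it, and the lemma follows.
\end{proof}

Put $\widehat N:=(L_1L_2)^pN=L_1^{2p}e^{pZ}N$ and $\widehat P:=e^{-q^2S/2}P$. Let $y=\gamma x/2$. Then $(p+ix)\gamma/2=q+iy$, and $\frac12(q+iy)^2-q(q+iy)=-\frac12(q^2+y^2)$. So Lemma \ref{l.Z} gives
\begin{equation}\label{e.first}
\widehat N\Big[\rho(m)e^{ixZ};\ \tfrac2\gamma\log L_1\in[0,1]\Big]=C\,\widehat P\big[\rho(m)e^{-y^2S/2}\big].
\end{equation}
In particular, the event on the left-hand side has finite mass.

\subsection{The field in the annulus}

The next lemma plays the role of the characterization of the annular Liouville field in \cite{ARS22}. Let $\widehat N_0$ be the finite measure that describes $m$, and $\phi_A$ modulo constants, under $\widehat N$ restricted to $\{\frac2\gamma\log L_1\in[0,1]\}$.

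\begin{lemma}\label{l.GFF}
Under $\widehat N_0$, conditionally on $m$, the field $\phi_A$ is a free boundary GFF on $\CC_m$ modulo constants.
\end{lemma}

\begin{proof}
Let $f$ be an admissible function on $\CC_m$ that depends measurably on $m$. We claim that for measurable $\Phi\ge0$,
\begin{equation}\label{e.CMA}
\widehat N[\Phi(m,\phi_A+f)]=\widehat N\big[\Phi(m,\phi_A)\,e^{(\phi_A,f)_\nabla-\frac12(f,f)_\nabla}\big].
\end{equation}

Suppose first that $f$ vanishes near $\{m\}\times\T$. By (A), under $\widehat N$ the pair $(\phi_1^+,\eta)$ has law $CL_2^p\,(\LF\times P)$. Fix $\eta$ and the map $\psi:\CC_m\to\HH$ by which $\phi_A$ is the pullback of $\phi_1^+$. This map extends analytically across $\{0\}\times\T$ by reflection. So $\tilde f:=f\circ\psi^{-1}$, extended by zero, is admissible on $\HH$. Adding $\tilde f$ to $\phi_1^+$ adds $f$ to $\phi_A$ and does not change $L_2$. By conformal invariance, $(\tilde f,\tilde f)_\nabla=(f,f)_\nabla$ and
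\[
(\phi_1^+,\tilde f)_\nabla=(\phi_A,f)_\nabla-Q(\log|\psi'|,f)_\nabla .
\]
The last term is zero. Indeed, $\log|\psi'|$ is harmonic, and its normal derivative vanishes on $\{0\}\times\T$ because $\psi'$ is real there. So \eqref{e.CMA} follows from \eqref{e.CM}.

If $f$ vanishes near $\{0\}\times\T$, the same argument applies to $(\phi_2^-,\eta')$, by (B). A general $f$ equals $\chi f+(1-\chi)f$, where $\chi(t)$ is smooth, equal to $1$ near $0$ and to $0$ near $m$. Performing the two shifts one after the other proves \eqref{e.CMA}.

Taking $f$ constant shows that the law of $(m,\phi_A)$ under $\widehat N$ is invariant under adding constants to the field. Let $u$ and $u'$ be two functionals that increase by $c$ when $c$ is added to the field, and let $\Phi\ge0$ be invariant under adding constants. Then
\begin{align*}
\widehat N\big[\Phi;u\in[0,1]\big]&=\int_\R\widehat N\big[\Phi;u\in[0,1],\,u'+c\in[0,1]\big]dc\\
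&=\int_\R\widehat N\big[\Phi;u-c\in[0,1],\,u'\in[0,1]\big]dc=\widehat N\big[\Phi;u'\in[0,1]\big].
\end{align*}
So in the definition of $\widehat N_0$ we may replace $\frac2\gamma\log L_1$ by the mean of $\phi_A$ over $\CC_m$. For $f$ with mean zero, \eqref{e.CMA} then gives
\[
\widehat N_0\big[\rho(m)\,e^{(\phi_A,f)_\nabla-\frac12(f,f)_\nabla}\big]=\widehat N_0[\rho(m)].
\]
Let $f$ range over the finite rational combinations of the non-constant Neumann eigenfunctions $e_j$ of $\CC_m$, chosen orthonormal for $(\cdot,\cdot)_\nabla$. We find that, given $m$, the variables $(\phi_A,e_j)_\nabla$ have the Laplace transform of independent standard Gaussians. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.rev}]
Formula \eqref{e.first} with $x=0$ shows that $m$ has the same law under $\widehat N_0$ and under $C\widehat P$. We evaluate the left-hand side of \eqref{e.first} with Lemma \ref{l.GFF} and Theorem \ref{t.ratio}, and get
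\[
\widehat P\big[\rho(m)e^{-y^2S/2}\big]=\frac{gy}{\sinh(gy)}\,\widehat P\big[\rho(m)e^{-y^2m/2}\big].
\]
Thus, under $\widehat P$, the variable $S-m$ is independent of $m$. It has the law of the hitting time $\mathcal T_g$ of $g$ by a Bessel 3 process started at $0$. Since $P=e^{q^2m/2}e^{q^2(S-m)/2}\widehat P$, independence also holds under $P$, where $S-m$ has the law of $\mathcal T_g$ tilted by $e^{q^2\mathcal T_g/2}$. By \eqref{e.Bessel} in Appendix A, this law has Laplace transform $\Theta_{\gamma^2}$.
\end{proof}

\section{The joint laws}\label{s.joint}

We return to CLE$_\kappa$ with $\kappa\in(8/3,8)$, and to the constants \eqref{e.const} for this $\kappa$. Write $S_n:=-\log\CR(\ell_n)$.

\subsection{An independence property}

\begin{prop}\label{p.indep}
Let $n\ge1$. Conditionally on $m_{0n}>0$, the variable $S_n-m_{0n}$ is independent of $(m_{ij})_{0\le i<j\le n}$ and has Laplace transform $\Theta_\kappa$. Equivalently,
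\begin{equation}\label{e.indep}
\E\big[Fe^{-\beta S_n}\big]=\Theta_\kappa(\beta)\,\E\big[Fe^{-\beta m_{0n}}\big]
\end{equation}
for all $\beta\ge0$ and all bounded functions $F\ge0$ of $(m_{ij})_{0\le i<j\le n}$ that vanish when $m_{0n}=0$.
\end{prop}

\begin{proof}
Assume first that $\kappa\ne4$, so that $\gamma^2:=\min(\kappa,16/\kappa)<4$. Fix $k\ge1$.

\textbf{Step 1: two descriptions of a pair of loops.} To a chain of $k+1$ consecutive enclosing loops we associate an array $\mathbf a$. It records the values of $m(\cdot,\cdot)$ for all pairs of loops in the chain. It also records which of the $k-1$ intermediate loops surround the origin. It does not record this for the first and the last loop. The array is therefore unchanged when we uniformize the domain $U$ of the first loop. When we uniformize the domain $V$ of the last loop by $f^\infty$, it is only read in reverse order.

Let $F\ge0$ be a bounded function of $\mathbf a$ that vanishes if the first and last loops intersect. Let $F^*$ be the same function applied to the reversed array. Under $\E$, we evaluate both on the chain $\wp_0,\dots,\wp_k$. Sum $G(\eta,\eta')F(\mathbf a)$ over the chains of $\Gamma$, where $\eta$ is the first loop and $\eta'$ the last one, and take the expectation. Applying Lemma \ref{l.encl} to $\Gamma$ and then to $\iota\Gamma$, we get
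\begin{equation}\label{e.pair}
\int\nu_e(d\eta)\,\E\big[G\big(\eta,f_\eta(\wp_k)\big)F\big]
=\int\nu_e(d\eta')\,\E\big[G\big(f^\infty_{\eta'}(\wp_k),\eta'\big)F^*\big]
\end{equation}
for all measurable $G\ge0$. In the rest of the proof for $\kappa\neq4$, we write
\[
m:=m(\partial\D,\wp_k),\qquad S:=-\log\CR(\wp_k),\qquad S^o:=-\log\CR(\partial V(\wp_k)).
\]

\textbf{Step 2: the facing boundaries.} Let $P_F$ be the law of the Jordan curve $\partial V(\wp_k)$, weighted by $F$. It is finite and rotation invariant. In \eqref{e.pair}, take $G$ to be a function of $(\partial U(\eta),\partial V(\eta'))$. On the left-hand side $\partial V(\eta')=f_\eta(\partial V(\wp_k))$, and on the right-hand side $\partial U(\eta)=f^\infty_{\eta'}(\partial V(\wp_k))$. By the second part of Lemma \ref{l.encl}, the pair $(P_F,P_{F^*})$ is reversible. We exchange the roles of $F$ and $F^*$ and apply Proposition \ref{p.rev}:
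\begin{equation}\label{e.outer}
\E\big[F^*e^{-\beta S^o}\big]=\Theta_{\gamma^2}(\beta)\,\E\big[F^*e^{-\beta m}\big].
\end{equation}

\textbf{Step 3: the thickness of the pair.} Now take
\[
G(\eta,\eta'):=\1_{\{\eta'\text{ surrounds }0\}}\,\1_{\{\log\CR(\eta')\in[0,1]\}}\,\Big(\CR\big(\iota\,\partial U(\eta)\big)\CR(\eta')\Big)^\beta ,
\]
and let $E$ be the event that $\wp_k$ surrounds the origin.

On the left-hand side of \eqref{e.pair}, $\CR(\eta')=\CR(\partial U(\eta))e^{-S}$. So the last factor of $G$ equals $e^{-\beta\vartheta(\partial U(\eta))}e^{-\beta S}$, and the second indicator says that $\log\CR(\partial U(\eta))\in[S,S+1]$. By Lemma \ref{l.encl}, and Theorem \ref{t.loop} (3) with parameter $\gamma^2$, this side equals
\[
C_1\,\Theta_{\gamma^2}(\beta)\,\E\big[F\1_Ee^{-\beta S}\big].
\]

On the right-hand side, $\CR(\iota\,\partial U(\eta))=\CR(\iota\eta')e^{-S^o}$. So the last factor of $G$ equals $e^{-\beta\vartheta(\eta')}e^{-\beta S^o}$. By Theorem \ref{t.loop} (1) and (3) with parameter $\kappa$, and by \eqref{e.outer}, this side equals
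\[
C_2\,\Theta_\kappa(\beta)\,\E\big[F^*e^{-\beta S^o}\big]=C_2\,\Theta_\kappa(\beta)\,\Theta_{\gamma^2}(\beta)\,\E\big[F^*e^{-\beta m}\big].
\]
The constants $C_1,C_2\in(0,\infty)$ do not depend on $F$ or $\beta$. Cancelling $\Theta_{\gamma^2}(\beta)$ gives
\begin{equation}\label{e.cancel}
C_1\,\E\big[F\1_Ee^{-\beta S}\big]=C_2\,\Theta_\kappa(\beta)\,\E\big[F^*e^{-\beta m}\big].
\end{equation}

The value of $m$ does not change when the array is reversed. So \eqref{e.cancel} at $\beta=0$, applied to the function $Fe^{-\beta m}$, gives $C_2\E[F^*e^{-\beta m}]=C_1\E[F\1_Ee^{-\beta m}]$. Hence
\[
\E\big[F\1_Ee^{-\beta S}\big]=\Theta_\kappa(\beta)\,\E\big[F\1_Ee^{-\beta m}\big].
\]
We have $\ell_n=\wp_k$ exactly when $E$ holds and $n-1$ of the intermediate loops surround the origin. In that case $(m_{ij})_{0\le i<j\le n}$ is a function of $\mathbf a$. Summing over $k$ proves \eqref{e.indep}.

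\textbf{Step 4: the case $\kappa=4$.} We let $\kappa\uparrow4$ in the monotone coupling given by the loop-soup construction \cite{SW12}. There the domain $U(\ell)$ increases with $\kappa$. By Theorem \ref{t.CR}, its conformal radius converges in law to the one for $\kappa=4$, and by monotonicity it converges almost surely. So the union of the domains for $\kappa<4$ is the domain for $\kappa=4$, and the maps $f^\kappa:=f_\ell$ converge to $f^4$ locally uniformly. Their images all lie in the compact set $\overline{f^4(\D)}\subset\D$.

Take independent copies $f_1^\kappa,\dots,f_n^\kappa$ of this family. We can realize $U(\ell_j)$ as $f_1^\kappa\circ\dots\circ f_j^\kappa(\D)$. Then $m_{ij}=m(\partial\D,\partial O^\kappa)$, where $O^\kappa:=f^\kappa_{i+1}\circ\dots\circ f^\kappa_j(\D)$. As $\kappa\uparrow4$, the domain $O^\kappa$ eventually contains any given compact subset of the Jordan domain $O^4$. It is also eventually contained in any given neighbourhood of $\overline{O^4}$. Thus $m_{ij}$ converges almost surely, and so does $S_n$. Therefore \eqref{e.indep} passes to the limit for bounded continuous $F$, which suffices.
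\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Compare Theorem \ref{t.CR} with Proposition \ref{p.A} (1). The variables $S_1$ and $T$ have the same law, and the law of $S_1$ on $\{m_{01}=0\}$ is that of $T$ on $\{\tau=0\}$. (For $\kappa\le4$ both events are null.) Subtracting,
\[
\E\big[e^{-\beta S_1};m_{01}>0\big]=\E\big[e^{-\beta T};\tau>0\big].
\]
By Proposition \ref{p.indep}, the left-hand side is $\Theta_\kappa(\beta)\E[e^{-\beta m_{01}};m_{01}>0]$. By Proposition \ref{p.A} (2), the right-hand side is $\Theta_\kappa(\beta)\E[e^{-\beta\tau};\tau>0]$. So $m_{01}$ and $\tau$ have the same law. Conditionally on these variables being positive, $S_1-m_{01}$ and $T-\tau$ are independent of them and both have Laplace transform $\Theta_\kappa$. Hence $(m_{01},S_1)$ and $(\tau,T)$ have the same law. \qed

\subsection{Proof of Theorem \ref{t.nested}}

The loops $f_{\ell_{j-1}}^{-1}(\ell_j)$, $1\le j\le n$, are i.i.d. The conditioning asks that each of them avoids $\partial\D$, so they remain i.i.d. We work under the conditional law. By Theorem \ref{t.main}, each $m_{j-1,j}$ has the stated law.

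For $0\le i<j\le n$, let $\mathcal A_{ij}$ be the $\sigma$-field generated by the variables $m_{kl}$ with $i\le k<l\le j$. Both $\mathcal A_{ij}$ and $S_j-S_i$ are determined by the i.i.d. loops with indices $i+1,\dots,j$. The conditioning on these loops is the event that $m_{i,i+1},\dots,m_{j-1,j}$ are positive. So Proposition \ref{p.indep} gives
\begin{equation}\label{e.block}
\E\big[e^{-\beta(S_j-S_i)}\,\big|\,\mathcal A_{ij}\big]=\Theta_\kappa(\beta)\,e^{-\beta m_{ij}} .
\end{equation}

Let $i<j<k\le n$, and let $F$ and $F'$ be bounded and measurable with respect to $\mathcal A_{ij}$ and $\mathcal A_{jk}$. Apply \eqref{e.block} first to $(i,k)$, and then to the independent blocks $(i,j)$ and $(j,k)$:
\[
\Theta_\kappa(\beta)\,\E\big[FF'e^{-\beta m_{ik}}\big]
=\E\big[FF'e^{-\beta(S_k-S_i)}\big]
=\Theta_\kappa(\beta)^2\,\E\big[FF'e^{-\beta(m_{ij}+m_{jk})}\big].
\]
Hence $\xi_{ijk}$ is independent of $\mathcal A_{ij}\vee\mathcal A_{jk}$ and has Laplace transform $\Theta_\kappa$. This is the law of $T-\tau$ given $\tau>0$.

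In a triangulation of the polygon with vertices $i,\dots,k$, the edge $\{i,k\}$ belongs to one triangle $\{i,j,k\}$. The rest consists of triangulations of $i,\dots,j$ and of $j,\dots,k$. By induction on $k-i$, for $k\le n$, the variables $m_{i,i+1},\dots,m_{k-1,k}$ and the variables $\xi$ of the triangles are independent, with the stated laws. All of them are $\mathcal A_{ik}$-measurable.

Finally, in a triangulation of $0,\dots,n+1$, the triangles that contain $n+1$ are $\{i_{r-1},i_r,n+1\}$ for some sequence $0=i_0<i_1<\dots<i_s=n$. The blocks $(i_{r-1},i_r)$ are independent. For such a block $(i,j)$, we have $\xi_{i,j,n+1}=S_j-S_i-m_{ij}$. By \eqref{e.block}, this variable is independent of $\mathcal A_{ij}$ and has Laplace transform $\Theta_\kappa$. \qed

\subsection{Two-valued sets with arbitrary levels}

In this subsection we use the normalization of \cite{ALS22}. The zero boundary GFF in $\D$ has covariance asymptotic to $(2\pi)^{-1}\log(1/|z-z'|)$, and the height gap is $2\lambda$ with $\lambda=\sqrt{\pi/8}$. The two-valued set $\A_{-a,b}$ exists for $a,b>0$ with $a+b\ge2\lambda$. Each of its complementary components carries a label in $\{-a,b\}$, see \cite{ASW19}. We write $\A_{-c}$ for the first passage set of level $-c$, see \cite{ALS20}.

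For a simply connected domain $0\in O\subset\D$, put
\[
\Lambda(O):=\big(\ED(\partial O,\partial\D),\,-(2\pi)^{-1}\log\CR(0,O)\big).
\]
Let $T_{-a,b}$ and $T_{-c}$ be the hitting times of $\{-a,b\}$ and of $-c$ by $B$. Let $\tau_{-a,b}$ and $\tau_{-c}$ be the last earlier times at which $B$ is at distance $2\lambda$ from the point hit, or $0$ if there is no such time. We use the following result.

\begin{thm}[{\cite[Theorem 5.2]{ALS22}}]\label{t.fps}
Let $c>0$, and let $O$ be the component of $\D\setminus\A_{-c}$ containing $0$. Then $\Lambda(O)$ has the law of $(\tau_{-c},T_{-c})$.
\end{thm}

\begin{thm}\label{t.tvs}
Let $a,b>0$ with $a+b\ge2\lambda$, and let $O$ be the component of $\D\setminus\A_{-a,b}$ containing $0$. Then $\Lambda(O)$ and the label of $O$ have the same joint law as $(\tau_{-a,b},T_{-a,b})$ and $B_{T_{-a,b}}$.
\end{thm}

\begin{proof}
We apply the method of images to the laws of the domains. Put $d:=a+b$. Let $\FF_c$ be the law of the domain in Theorem \ref{t.fps}. Let $P_-$ and $P_+$ be the laws of $O$ restricted to the events that the label is $-a$ and $b$. Given two measures $P,P'$ on domains, let $P\circ P'$ be the law of the image of a sample of $P'$ under the normalized conformal map from $\D$ onto an independent sample of $P$. This operation is associative, and
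\begin{equation}\label{e.images}
\FF_c\circ\FF_{c'}=\FF_{c+c'},\qquad\FF_a=P_-+P_+\circ\FF_d,\qquad\FF_b=P_++P_-\circ\FF_d .
\end{equation}
Indeed, exploring $\A_{-c'}$ of the remaining field in each component of $\D\setminus\A_{-c}$ produces $\A_{-c-c'}$. Exploring $\A_{-d}$ of the remaining field in each component of $\D\setminus\A_{-a,b}$ with label $b$ produces $\A_{-a}$. Both facts follow from the uniqueness of first passage sets \cite[Theorem 4.3]{ALS20}. The third identity is the second one for the opposite field.

From \eqref{e.images} we get $P_-=\FF_a-\FF_{a+2b}+P_-\circ\FF_{2d}$. Iterating,
\begin{equation}\label{e.series}
P_-=\sum_{k=0}^{K-1}\big(\FF_{a+2kd}-\FF_{a+2b+2kd}\big)+P_-\circ\FF_{2Kd}.
\end{equation}

Now consider the Brownian side. Let $\FF_c$ denote the law of $(\tau_{-c},T_{-c})$, and $P_\pm$ the law of $(\tau_{-a,b},T_{-a,b})$ on the two exit events. Let $\circ$ be induced by the associative operation $(s,t)\circ(s',t'):=(t+s',t+t')$. A continuous path that starts at distance at least $2\lambda$ from its endpoint is at distance exactly $2\lambda$ from it at some time. So, by the strong Markov property, \eqref{e.images} holds for these measures as long as $c'\ge2\lambda$. Since $d\ge2\lambda$, they also satisfy \eqref{e.series}.

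Integrate $e^{-\alpha s-\beta t}$, with $\alpha\geq0$ and $\beta>0$, against both versions of \eqref{e.series}, where $(s,t)=\Lambda(O)$ in the first version. The finite sums agree by Theorem \ref{t.fps}. Both remainders are at most $\E[e^{-\beta T_{-2Kd}}]$, which tends to $0$ as $K\to\infty$. This identifies the law on the event that the label is $-a$. The other label is symmetric.
\end{proof}

\subsection{Proof of Corollary \ref{c.exp}}

Koebe's theorem gives $e^{-S_1}/4\le r_-\le e^{-S_1}$. We also have $e^{-m_{01}}\le r_+\le4e^{-m_{01}}$. This is trivial if $\ell$ touches $\partial\D$, and otherwise it is \cite[Proposition 2.5]{ALS22} applied to $\partial V(\ell)$. By Theorem \ref{t.main}, the variables $r_+^{-1}$, $r_-^{-1}$ and $r_+/r_-$ are thus within bounded factors of copies of $e^\tau$, $e^T$ and $e^{T-\tau}$. The corollary follows from Proposition \ref{p.A} (3). \qed

\section*{Appendix A: the law of $(\tau,T)$}

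The Brownian formulas below can be found in \cite{BS15}. The hitting time $\mathcal T_g$ of $g$ by a Bessel 3 process started at $0$ satisfies $\E[e^{-y^2\mathcal T_g/2}]=gy/\sinh(gy)$. This remains true for $y\in i\R$ with $g|y|<\pi$. Hence
\begin{equation}\label{e.Bessel}
\E\big[e^{(q^2/2-\beta)\mathcal T_g}\big]\big/\E\big[e^{q^2\mathcal T_g/2}\big]=\Theta_\kappa(\beta).\tag{A.1}
\end{equation}

\begin{propA}\label{p.A}
Let $\kappa\in(8/3,8)$, $g':=\min(g,2w-g)$ and $\alpha,\beta\ge0$.
\begin{enumerate}
\item We have $\E[e^{-\beta T}]=\cos(qw)/\cosh(wy_\beta)$. If $\kappa\le4$, then $\tau>0$ almost surely. If $\kappa>4$, then
\[
\E\big[e^{-\beta T};\tau=0\big]=2\cos(qw)\,\frac{\sinh((g-w)y_\beta)}{\sinh(gy_\beta)} .
\]
\item We have
\[
\E\big[e^{-\alpha\tau-\beta(T-\tau)};\tau>0\big]=\cos(qw)\,\frac{\sinh(g'y_\alpha)}{y_\alpha\cosh(wy_\alpha)}\,\frac{y_\beta}{\sinh(gy_\beta)} .
\]
In particular, given $\tau>0$, the variable $T-\tau$ is independent of $\tau$ and has Laplace transform $\Theta_\kappa$.
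\item As $t\to\infty$, we have $\P(\tau>t)\asymp\P(T>t)\asymp e^{-(1-\frac2\kappa-\frac{3\kappa}{32})t}$ and $\P(T-\tau>t)\asymp e^{-(1-\frac\kappa8)t}$.
\end{enumerate}
\end{propA}

\begin{proof}
Apply Girsanov's theorem with the martingale $\cos(qB_t)e^{q^2t/2}$. It shows that the law of $X$ up to time $T$ has density $\cos(qw)e^{q^2T/2}$ with respect to Brownian motion stopped on leaving $(-w,w)$. So it is enough to compute for Brownian motion, multiply by $\cos(qw)$, and subtract $q^2/2$ from the Laplace variables. The transforms converge there because $qw<\pi/2$ and $qg<\pi$. By symmetry, we may assume that the exit is at $w$ and multiply by $2$.

The exit time of $(-w,w)$ has Laplace transform $1/\cosh(wy)$ at $y^2/2$. If $g\le w$, the path almost surely visits $w-g$ at a positive time before $T$. If $g>w$, then $\tau=0$ means that $w$ is hit before $w-g$. On this event the transform is $\sinh((g-w)y)/\sinh(gy)$. This proves (1).

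Let $k_t$ be the Dirichlet heat kernel of $(-w,w)$. We use the last exit decomposition at the level $w-g$. On the event that $\tau>0$ and that the exit is at $w$, the time $\tau$ has density $k_t(0,w-g)/(2g)$, and $T-\tau$ is an independent copy of $\mathcal T_g$. Moreover,
\[
\int_0^\infty e^{-y^2t/2}\,k_t(0,w-g)\,dt=\frac{2\sinh(wy)\sinh(g'y)}{y\sinh(2wy)}=\frac{\sinh(g'y)}{y\cosh(wy)} .
\]
This proves (2).

For Brownian motion, eigenfunction expansions show that the densities of $\tau$ and $T$ are asymptotic to positive multiples of $e^{-\pi^2t/(8w^2)}$. The density of $\mathcal T_g$ is asymptotic to a positive multiple of $e^{-\pi^2t/(2g^2)}$. When $g>w$, so is the density of $T$ on $\{\tau=0\}$. The change of measure lowers each rate by $q^2/2=2/\kappa-1+\kappa/8$. Since $\pi^2/(8w^2)=\kappa/32$ and $\pi^2/(2g^2)=2/\kappa$, this proves (3).
\end{proof}

\end{document}
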